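\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ta}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathscr R}
\newcommand{\Pol}{\mathscr P}
\newcommand{\He}{\mathscr H}
\newcommand{\G}{\mathsf G}
\newcommand{\sT}{\mathsf T}
\newcommand{\sz}{\mathsf z}

\begin{document}

\title[Macdonald superpolynomials for all root systems]{Macdonald polynomials in superspace\\ for all root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macdonald polynomials in superspace have so far been a type $A$ construction. We define them for every root system, the Koornwinder case included, using one anticommuting variable for each simple root. They are characterized by an over-determined set of triangularity and orthogonality conditions, and we prove that these have a unique solution. The proof rests on an extended supersymmetry: in rank $r$, the Macdonald operators commute with $2r$ supercharges, which satisfy Clifford relations and act irreducibly on each joint eigenspace. The product of $r$ of them is Cherednik's shift operator. All norms are evaluated in terms of minors of one explicit $r\times r$ matrix, and the duality between variable and label is extended to superspace. Finally, for reduced root systems, the norm in the highest fermionic degree of each eigenspace is shown to factor into values of cyclotomic polynomials. For a regular weight, this is the recursion behind Macdonald's norm formula.
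\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Macdonald superpolynomials and root systems}
Blondeau-Fournier, Desrosiers, Lapointe and Mathieu proposed in \cite{BDLM1} an extension of the Macdonald polynomials that involves both commuting and anticommuting variables. They proved its existence in \cite{BDLM2}. These superpolynomials solve a supersymmetric Ruijsenaars--Schneider model \cite{BDM}, their norms and evaluations are known \cite{GL}, and their positivity conjecture has led to the theory of $m$-symmetric functions \cite{La,LP}. Dunkl \cite{Du} has given a related construction in which the Hecke algebra also acts on the anticommuting variables.

All of this work concerns the symmetric group, while the ordinary theory extends to every root system \cite{Ch,Mac}. There is a concrete obstacle. The construction of \cite{BDLM2} antisymmetrizes a non-symmetric Macdonald polynomial in some variables and symmetrizes it in the others, as in \cite{BDF}. It works because each exterior power of the permutation representation is induced from a linear character of a parabolic subgroup. Parabolic symmetrization makes sense in every type \cite{Sch}, but it no longer produces superspace. In type $E_8$, for instance, there should be $8$ anticommuting variables, whereas a proper parabolic subgroup has index at least $240$. Supersymmetric models for general root systems are known at the level of differential operators \cite{BMS}. Here we develop the theory at the Macdonald level.

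\subsection{The main results: existence and norms}
Let $R$ be a root system of rank $r$, and let $\ta_1,\dots,\ta_r$ be anticommuting variables. We call a superpolynomial $F(x,\ta)$ \emph{Hecke-symmetric} if
\begin{equation}\label{sym}
c_{\al_i}(x)\,(F-s_iF)=\eta_i\,\frac{\partial F}{\partial\ta_i},\qquad i=1,\dots,r.
\end{equation}
The reflection $s_i$ acts on $x$ only, $c_{\al}$ is Macdonald's $c$-function, and $\eta_i$ is a linear form in the $\ta$'s given by a deformed Cartan matrix. When the Hecke parameters equal $1$, this is invariance under the diagonal action of the Weyl group. The solutions of \eqref{sym} form an algebra $\R$, on which we put the scalar product
\begin{equation}\label{sp}
\langle F,F'\rangle=\frac1{|W|}\int\bigl(F(x),F'(x^{-1})\bigr)\,\nabla(x).
\end{equation}
Here $\nabla$ is the usual Macdonald or Koornwinder weight on the compact torus, and $(\,,)$ is a constant form on the Grassmann algebra.

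Superpartitions are replaced by \emph{superweights} $\La=(\la;S)$, where $\la$ is a dominant weight and $S$ is a subset of $I(\la)=\{i:s_i\la\ne\la\}$. They index a multiplicative basis $e_\La$ of $\R$ and carry a partial order. Complete definitions are in Sections \ref{sec2} and \ref{sec3}.

\begin{theorem}\label{main}
For each of Macdonald's families, including the Koornwinder family, there is a unique set of Hecke-symmetric superpolynomials $P_\La$ such that
\begin{equation}\label{cond}
\begin{array}{ll}
1)&P_\La=e_\La+\text{lower terms},\\
2)&\langle P_\La,P_\Omega\rangle=0\quad\text{if}\quad\La\ne\Omega .
\end{array}
\end{equation}
The superpolynomial $P_{(\la;S)}$ is an eigenfunction of all Macdonald operators, with the same eigenvalues as the ordinary polynomial $P_\la$. Its norm is
\begin{equation}\label{norm}
\langle P_{(\la;S)},P_{(\la;S)}\rangle=\langle P_\la,P_\la\rangle\prod_{i\in S}\frac{D_{i+1}(\la)}{D_i(\la)} ,
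\end{equation}
where $D_i(\la)$ is the principal minor, on the indices $j\in I(\la)$ with $j\ge i$, of the matrix $\gamma$ of \eqref{gamma} for the dual root system, evaluated at the spectral point $y_\la$.
\end{theorem}

The minors $D_i(\la)$ need not factor. In the highest fermionic degree, however, there is a product formula for every $\la$. Let $R'$ be the dual root system, let $J$ be the complement of $I=I(\la)$, and let $w_J$ be the longest element of the Weyl group of the parabolic subsystem $R'_J$. Let $B_J$ be the set of positive roots outside $R'_J$ that have minimal height in their class modulo $\mathbb ZR'_J$. For $\be=\sum b_i\al'_i\in B_J$, put $n_\be=\gcd(b_i:i\in I)$. We write $\Phi_n$ for the $n$th cyclotomic polynomial, and $\ta_I$ for the ordered product of the $\ta_i$ with $i\in I$.

\begin{theorem}\label{prod}
For a reduced affine root system and any dominant weight $\la$,
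\begin{equation}\label{cyc}
\frac{\langle P_{(\la;I)},P_{(\la;I)}\rangle}{\langle P_\la,P_\la\rangle}
=(\ta_I,\ta_I)\prod_{\be\in B_J}
\frac{\Phi_{n_\be}\bigl((t_\be\, y_\la^{w_J\be})^{1/n_\be}\bigr)}
{\Phi_{n_\be}\bigl((t_\be^{-1}y_\la^{\be})^{1/n_\be}\bigr)},
\end{equation}
where the positive real $n_\be$th roots are taken.
\end{theorem}

For regular $\la$, only $\Phi_1$ occurs, and \eqref{cyc} is the recursion $t\mapsto qt$ through which Macdonald's norm formula was proved \cite{Ch,Op}. For singular $\la$, higher cyclotomic polynomials appear, up to $\Phi_6$ in type $E_8$.

\subsection{A key structure: extended supersymmetry}
The algebra $\R$ is freely generated by $r$ even and $r$ odd elements, which is a Hecke version of Solomon's theorem \cite{So}. Substitute the Cherednik operators for the commuting variables in the odd generators of the dual algebra. The result is a set of operators $Q_1,\dots,Q_r$ on $\R$, each raising the fermionic degree by one.

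\begin{theorem}\label{susy}
The operators $Q_i$ and their adjoints $Q_i^\dagger$ commute with the Macdonald operators and satisfy
\begin{equation}\label{cliff}
\{Q_i,Q_j\}=\{Q_i^\dagger,Q_j^\dagger\}=0,\qquad \{Q_i,Q_j^\dagger\}=g_{ij}(Y),
\end{equation}
where each $g_{ij}(Y)$ is a Macdonald operator. The joint eigenspace containing $P_\la$ has dimension $2^{|I(\la)|}$ and is irreducible under these $2r$ operators. The product $Q_1\cdots Q_r$ is the shift operator \eqref{shift}.
\end{theorem}

Thus $P_\la$ is the vacuum of a free-fermion Fock space, and Wick's rule accounts for the excess orthogonality relations in \eqref{cond}.

Several ingredients have antecedents. The Hecke action on exterior powers is due to Curtis, Iwahori and Kilmoyer \cite{CIK}. Equations like \eqref{sym} define the Zhelobenko invariants of Lie theory \cite{Jo,KNV}. Our matrix $\gamma$ is essentially a long intertwining operator on the reflection representation, of the kind used to test unitarity in \cite{Ba,BC}. The degeneration in Section \ref{sec6} follows the idea of Lusztig's reduction theorems \cite{Lu}, although we do not use those theorems.

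The results have two limits. Within an eigenspace, the basis $P_{(\la;S)}$ depends on the numbering of the simple roots, except for $S=\emptyset$ and, up to sign, $S=I(\la)$. Also, we prove nothing about the Kostka positivity conjecture of \cite{BDLM1}, for which we know no analogue in this generality.

\subsection{Organization of the article}
Section \ref{sec2} develops the algebra $\R$. Section \ref{sec3} lists the facts about Cherednik operators that we use. The supercharges and the eigenfunctions are constructed in Section \ref{sec4}. Section \ref{sec5} proves Theorems \ref{main} and \ref{susy}, together with a duality relation. Theorem \ref{prod} is proved in Section \ref{sec6}.

\section{Symmetric polynomials in superspace}\label{sec2}

\subsection{Two actions of the Hecke algebra}
Let $R$ be a reduced irreducible root system with simple roots $\al_1,\dots,\al_r$, fundamental weights $\varpi_i$, weight lattice $P$ and Weyl group $W$. Put $\rho=\sum\varpi_i$. Let $w_0$ be the longest element of $W$, and define $i^*$ by $\al_{i^*}=-w_0\al_i$. Each of Macdonald's families \cite[\S1.4]{Mac} comes with a second root system $R'$ having the same Weyl group:
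\[
\text{(i) } R'=R^\vee,\qquad\text{(ii) } R'=R,\qquad\text{(iii) } R=R'=C_r\ \text{(Koornwinder)}.
\]
Cases (i) and (ii) are the reduced ones. Objects attached to $R'$ are primed, and their variable is called $y$.

The parameters are real numbers $q$, $\tau_i$, $\upsilon_i$ ($0\le i\le r$), constant on conjugate affine simple roots, with
\[
0<q<1,\qquad 0<\tau_i<1,\qquad 0<\tau_i\upsilon_i^{\pm1}<1 .
\]
We have $\upsilon_i=1$, except for $i\in\{0,r\}$ in case (iii). The dual parameters are the same for $1\le i\le r$, except that $\tau_0$ and $\upsilon_r$ are exchanged in case (iii). This section uses only the positivity of the parameters, so it applies to $R'$ as well.

Let $\Pol=\mathbb R[P]$, with basis $x^\mu$. Extend the parameters to roots by $W$-invariance, and put $t_\al=\tau_\al^2$ and
\[
c_\al=\frac{(1-\tau_\al\upsilon_\al x^{-\al/2})(1+\tau_\al\upsilon_\al^{-1}x^{-\al/2})}{\tau_\al(1-x^{-\al})}.
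\]
Then $c_\al+c_{-\al}=\tau_\al+\tau_\al^{-1}$. If $\upsilon_\al=1$, the numerator is $1-t_\al x^{-\al}$. The operators
\[
T_i=\tau_i+c_{\al_i}(s_i-1)
\]
preserve $\Pol$ and satisfy the braid relations and $(T_i-\tau_i)(T_i+\tau_i^{-1})=0$. Products along a reduced word are denoted $T_w$, $\tau_w$, and so on. The affine Hecke algebra is $\He=\bigoplus_w\Pol T_w$. We regard it as a subalgebra of $\mathrm{Frac}(\Pol)\rtimes W$.

For dominant weights, $\mu\le\la$ means that $\la-\mu$ is a sum of simple roots, with $\al_r/2$ also allowed in case (iii). Let $\Pol_{\le\la}$ be the span of the $x^{w\mu}$ with $w\in W$ and $\mu\le\la$. It is stable under the $T_i$.

Now let $\G$ be the Grassmann algebra on $\ta_1,\dots,\ta_r$, let $V$ be its part of degree one, and write $\partial_i=\partial/\partial\ta_i$. For a set of indices $I$, let $V_I$ be the span of the $\ta_i$ with $i\in I$, and $\G_I$ the subalgebra it generates. Let $m_{ij}$ be the order of $s_is_j$. Define a matrix $C$ by $C_{ii}=\tau_i+\tau_i^{-1}$, by $C_{ij}=0$ if $m_{ij}=2$, and by $C_{ij}=-1$ if $m_{ij}\ge3$, with one exception. If $\al_i$ is adjacent to and shorter than $\al_j$, then
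\[
C_{ij}=-d,\qquad d=\tau_i/\tau_j+\tau_j/\tau_i+2\cos(2\pi/m_{ij}).
\]
Put $d_i=d$ if $R$ has two root lengths and $\al_i$ is long, and $d_i=1$ otherwise. Then $(d_iC_{ij})$ is symmetric. Set
\[
\eta_j=\sum_iC_{ij}\ta_i,\qquad \sT_i=\tau_i-\eta_i\partial_i,\qquad \sigma_i=\tau_i^{-1}\sT_i .
\]
The same operators are used for $R'$. Every element of $\G$ has degree at most one in $\ta_i$. Hence, for any scalar $h$, the operator $1+h\eta_i\partial_i$ is the algebra endomorphism $\ta_i\mapsto\ta_i+h\eta_i$ of $\G$. In particular, $\sigma_i$ is multiplicative.

\begin{lemma}
The $\sT_i$ satisfy the same relations as the $T_i$, and the matrix $(d_iC_{ij})$ is positive definite.
\end{lemma}
\begin{proof}
With $N_i=\eta_i\partial_i$, the quadratic relation is $N_i^2=C_{ii}N_i$. Since the $\sigma_i$ are multiplicative, the braid relations need only be checked on $V$. The $2\times2$ principal minors of $C$ are positive, so $V$ is the direct sum of $\ker\partial_i\cap\ker\partial_j$, where $\sigma_i=\sigma_j=1$, and the plane spanned by $\eta_i,\eta_j$. On this plane we have $N_iN_j=0$ if $m_{ij}=2$, and $N_iN_jN_i=N_i$ if $m_{ij}=3$. If $m_{ij}$ is $4$ or $6$, then $\sT_i\sT_j$ has trace $2\cos(2\pi/m_{ij})$ and determinant $1$, so $(\sT_i\sT_j)^{m_{ij}/2}=-1$. These identities also hold with $i$ and $j$ exchanged, and the braid relations follow.

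The finite Hecke algebra is semisimple for positive parameters. If $C$ were singular, the $\sigma_i$ would act trivially on the nonzero quotient of $V$ by the span of the $\eta_i$. They would then fix a nonzero vector, which is impossible since $\bigcap\ker\partial_i=0$ in $V$. So $\det C\ne0$ for all positive parameters. When all $\tau_i=1$, $C$ is the Cartan matrix, and positivity follows by continuity.
\end{proof}

We give $V$ the scalar product with $(\eta_i,v)=d_i\partial_iv$, and extend it to $\G$ by Gram determinants, different degrees being orthogonal. The adjoint of left multiplication by $v\in V$ is the odd derivation $\iota_v$ with $\iota_vu=(v,u)$ for $u\in V$. Since $\iota_{\eta_i}=d_i\partial_i$, each $\sT_i$ is symmetric. All this notation is extended linearly over functions of $x$.

\subsection{Hecke-symmetric superpolynomials}
\begin{definition}
The space $\R=\bigoplus_m\R^m$ consists of the $F\in\G\otimes\Pol$ such that $T_iF=\sT_iF$ for $i=1,\dots,r$. The index $m$ is the fermionic degree.
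\end{definition}

These are the equations \eqref{sym}. Put
\[
A_i(\be)=1-c_{-\be}^{-1}\,\eta_i\partial_i,\qquad \hat s_i=A_i(\al_i)\,s_i .
\]
Then $A_i(\al_i)^{-1}=A_i(-\al_i)$, and therefore
\begin{equation}\label{shat}
\hat s_i-1=A_i(\al_i)\,c_{\al_i}^{-1}\,(T_i-\sT_i).
\end{equation}
So $\R$ is the set of superpolynomials fixed by all the $\hat s_i$. Each $\hat s_i$ is an algebra automorphism of $\G\otimes\mathrm{Frac}(\Pol)$. It follows that $\R$ is an algebra, with $\R^0=\Pol^W$.

The role of the symmetrizer is played by
\[
\Pi=\sum_{w\in W}\sT_wT_w=\sum_{w\in W}M_w\,w,\qquad M_w\in\mathrm{End}(\G)\otimes\mathrm{Frac}(\Pol).
\]
We also need $\sz=\sum_w\sT_w\sT_{w^{-1}}$. It is positive definite, and it commutes with the $\sT_i$, being the Casimir element of a pair of dual bases of the Hecke algebra \cite{GP}.

\begin{lemma}\label{Pi}
The operator $\sz^{-1}\Pi$ is a projection of $\G\otimes\Pol$ onto $\R$, and $\R$ is also the image of $\Pi$. Moreover,
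\begin{equation}\label{Mw}
\hat s_i\Pi=\Pi,\qquad M_{s_iw}=A_i(\al_i)\,s_i(M_w),\qquad M_{w_0}=\sT_{w_0}\prod_{\be>0}c_\be .
\end{equation}
\end{lemma}
\begin{proof}
Left multiplication by $T_i$ has a symmetric matrix in the basis $T_w$, so $T_i\Pi=\sT_i\Pi$. Thus the image of $\Pi$ lies in $\R$, and \eqref{shat} gives the first two formulas. On $\R$ we have $T_w=\sT_{w^{-1}}$, so $\Pi$ acts there as $\sz$. Finally, $w_0$ occurs only in the expansion of $T_{w_0}$, with coefficient $\prod_{\be>0}c_\be$.
\end{proof}

Write $F=\sum_\mu F_\mu x^\mu$ with $F_\mu\in\G$.

\begin{lemma}\label{lead}
Let $F\in\R$, and let $\la$ be a dominant weight such that no weight of $F$ is longer than $\la$. Then $F_\la\in\G_{I(\la)}$. If $F_\la=0$, then $F_\mu=0$ for all $\mu\in W\la$.
\end{lemma}
\begin{proof}
Let $\mu\in W\la$ satisfy $\langle\mu,\al_i^\vee\rangle\ge0$. Then $\mu+\al_i$ and $\mu+\al_i/2$ are longer than $\la$. Multiplying \eqref{sym} by $1-x^{-\al_i}$ and taking the coefficient of $x^\mu$, we get
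\[
F_{s_i\mu}=(1-\tau_i\eta_i\partial_i)F_\mu=\sigma_i^{-1}F_\mu .
\]
This proves the second claim. If $s_i\la=\la$, it gives $\eta_i\partial_iF_\la=0$, and applying $\partial_i$ yields $\partial_iF_\la=0$.
\end{proof}

Let $e_i$ be the orbit sum of $x^{\varpi_i}$. To obtain its odd partner, observe that $T_ix^\mu=\tau_i^{-1}x^{s_i\mu}$ modulo shorter weights when $\langle\mu,\al_i^\vee\rangle<0$. Take $\mu=w_0\varpi_i$. An element $u$ of its stabilizer $W_\mu$ satisfies $T_ux^\mu=\tau_ux^\mu$ and $\sT_u\ta_{i^*}=\tau_u\ta_{i^*}$. Modulo shorter weights, we therefore have
\[
\Pi(\ta_{i^*}x^\mu)=\Bigl(\sum_{u\in W_\mu}\tau_u^2\Bigr)\sum_w(\sigma_w\ta_{i^*})\,x^{w\mu},
\]
where $w$ runs over the minimal representatives of $W/W_\mu$. The coefficient of $x^{\varpi_i}$ is nonzero, and it is a multiple of $\ta_i$ by Lemma \ref{lead}. Rescaling gives an element $\tilde e_i\in\R^1\cap(V\otimes\Pol_{\le\varpi_i})$ in which $x^{\varpi_i}$ has coefficient $\ta_i$.

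For a superweight $\La=(\la;S)$ with $\la=\sum\la_i\varpi_i$, put
\[
e_\La=\prod_{i\in S}\tilde e_i\,e_i^{\la_i-1}\prod_{i\notin S}e_i^{\la_i},
\]
with the odd factors in increasing order. It lies in $\G\otimes\Pol_{\le\la}$, and its coefficient of $x^\la$ is $\ta_S$. For sets of the same size, write $S'\le S$ if, for every $k$, the $k$th smallest element of $S'$ is at most that of $S$. The order on superweights is
\[
(\mu;S')\le(\la;S)\iff |S'|=|S|\ \text{ and }\ \bigl(\mu<\la,\ \text{ or }\ \mu=\la\text{ and }S'\le S\bigr).
\]

\begin{proposition}\label{solomon}
The $e_\La$ form a basis of $\R$, and those with weight $\mu\le\la$ form a basis of $\R\cap(\G\otimes\Pol_{\le\la})$. In particular, $\R$ is the exterior algebra over $\Pol^W$ on $\tilde e_1,\dots,\tilde e_r$. Moreover,
\begin{equation}\label{top}
\tilde e_1\cdots\tilde e_r=\ta_1\cdots\ta_r\,\delta,\qquad \delta=x^\rho\prod_{\be>0}\tau_\be(1-x^{-\be})c_\be .
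\end{equation}
\end{proposition}
\begin{proof}
The leading terms $\ta_Sx^\la$ show that the $e_\La$ are independent. By Lemma \ref{lead}, a longest orbit of weights can be removed from any $F\in\R$ by subtracting a combination of the $e_{(\la;S)}$, where $\la$ is the dominant weight of that orbit. Induction gives the spanning statements.

We have $s_i\delta=-(c_{-\al_i}/c_{\al_i})\delta$, so $\ta_1\cdots\ta_r\delta$ satisfies \eqref{sym}. The only regular dominant weight $\mu\le\rho$ is $\rho$ itself, so \eqref{top} follows by comparing leading terms.
\end{proof}

\subsection{The matrix $\gamma$}
For a reduced word $w=s_{i_1}\cdots s_{i_\ell}$, put $\be_k=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}$ and
\[
A_w=A_{i_1}(\be_1)\cdots A_{i_\ell}(\be_\ell).
\]
Iterating $F=\hat s_iF$ gives
\begin{equation}\label{exch}
F=A_w\,w(F)\qquad(F\in\R),
\end{equation}
where $w$ acts on $x$ only. By \eqref{top}, $\R^1$ spans $V\otimes\mathrm{Frac}(\Pol)$. Hence the multiplicative operator $A_w$ does not depend on the reduced word. We define
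\begin{equation}\label{gamma}
\Gamma=A_{w_0}\sigma_{w_0},\qquad \gamma_{jk}=\frac{(\eta_j,\Gamma\eta_k)}{d_jd_k} .
\end{equation}
For $v\in\R^1$, let $v^\dagger=\sigma_{w_0}^{-1}w_0(v)$, so that $v=\Gamma v^\dagger$.

\begin{lemma}\label{dag}
Let $u,v\in\R^1$.
\begin{enumerate}
\item Left multiplication by $v$ and the contraction $\iota_{v^\dagger}$ commute with every $\hat s_i$.
\item The polynomial $g(u,v)=(u,v^\dagger)$ is $W$-invariant, and $\Gamma$ is symmetric.
\item $\Pi\,\iota_v=\iota_{v^\dagger}\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A$ is a symmetric automorphism of the Grassmann algebra, then $A\iota_vA^{-1}=\iota_{A^{-1}v}$. We use this rule twice.

(1) The first claim holds because $\hat s_i$ is multiplicative and fixes $v$. For the second we need $s_iv^\dagger=A_i(\al_i)v^\dagger$. Since $\sT_{w_0}^{-1}\sT_{i^*}\sT_{w_0}=\sT_i$ and $w_0\al_{i^*}=-\al_i$, we find
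\[
s_iv^\dagger=\sigma_{w_0}^{-1}w_0\bigl(A_{i^*}(-\al_{i^*})v\bigr)=\sigma_{w_0}^{-1}A_{i^*}(\al_i)\,w_0(v)=A_i(\al_i)v^\dagger .
\]

(2) By (1), $g(u,v)=\iota_{v^\dagger}u$ lies in $\R^0$. Applying $w_0$ gives $(u,v^\dagger)=(u^\dagger,v)$, because $\sigma_{w_0}$ is symmetric. This reads $(\Gamma u^\dagger,v^\dagger)=(u^\dagger,\Gamma v^\dagger)$, and the $v^\dagger$ span $V\otimes\mathrm{Frac}(\Pol)$.

(3) Both sides are unchanged by left multiplication by $\hat s_i$. As in \eqref{Mw}, each is therefore determined by its coefficient of $w_0$. These coefficients agree, since $\sT_{w_0}\iota_{w_0(v)}=\iota_{v^\dagger}\sT_{w_0}$.
\end{proof}

For a point $z$ of the torus $\mathrm{Hom}(P,\mathbb C^\times)$, let $V(z)$ be the span of the values $v(z)$, $v\in\R^1$. Scalars are extended to $\mathbb C$ when $z$ is not real. Since $P$ is the weight lattice, the stabilizer of $z$ in $W$ is generated by the reflections $s_\be$ with $z^\be=1$ \cite{St}. We call $z$ \emph{$J$-admissible} if, for all $\be>0$, we have $z^\be\ne1$ and $c_{-\be}(z)\ne0$, while $c_\be(z)=0$ exactly when $\be=\al_j$ with $j\in J$.

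\begin{lemma}\label{values}
Let $z$ be $J$-admissible, and let $I$ be the complement of $J$. Then $V(z)=\Gamma(z)V=V_I$. The formula
\[
g_z\bigl(u(z),v(z)\bigr)=g(u,v)(z)
\]
defines a symmetric form on $V_I$. Its Gram matrix in the basis $(\ta_i)_{i\in I}$ is the inverse of $(\gamma_{jk}(z))_{j,k\in I}$.
\end{lemma}
\begin{proof}
Evaluating \eqref{sym} at $z$ gives $\partial_jv(z)=0$ for $j\in J$, so $V(z)\subseteq V_I$. The stabilizer of $z$ is trivial, and the $M_w$ are regular at $z$. Choose a polynomial $f$ equal to $1$ at $z$ and to $0$ on the rest of $Wz$. For $\omega\in V$, the recursion \eqref{Mw} gives
\[
\Pi(\omega f)(z)=M_1(z)\,\omega=\tau_{w_0}\Bigl(\prod_{\be>0}c_{-\be}(z)\Bigr)\Gamma(z)\,\omega .
\]
Hence $\Gamma(z)V\subseteq V(z)$. On $V$, the factor $A_i(\be)$ fixes a hyperplane, and its remaining eigenvalue is $-c_\be/c_{-\be}$. Exactly $|J|$ factors of $\Gamma(z)$ are singular, so its rank is at least $|I|$. This proves the first claim.

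The form $g_z$ is well defined because $g(u,v)=(u,v^\dagger)=(u^\dagger,v)$. For $l\in I$, choose $v$ with $v(z)=\ta_l$, and expand $v^\dagger(z)=\sum_k(\ta_k,v^\dagger(z))\,\eta_k/d_k$. Since $\Gamma(z)$ is symmetric with image $V_I$, we have $\gamma_{jk}(z)=0$ unless $j,k\in I$. Applying $\partial_j$ to $v=\Gamma v^\dagger$ now gives $\delta_{jl}=\sum_{k\in I}\gamma_{jk}(z)\,g_z(\ta_k,\ta_l)$.
\end{proof}

\section{The Cherednik operators}\label{sec3}

We collect here the results we take from \cite{Mac}. Our $x^\mu$ is Macdonald's $e^{-\mu}$. The extended affine Weyl group is $\widetilde W=W\ltimes t(P')$, and it acts on $\Pol$ with $t(\nu)x^\mu=q^{\langle\mu,\nu\rangle}x^\mu$. For an affine root $a$ with gradient $\al$ and constant term $k$, the function $c_a$ is defined like $c_\al$, with $q^kx^{-\al}$ in place of $x^{-\al}$ and with the parameters of $a$. In case (iii) the affine roots are those of $C_r^{(1)}$. The two weight functions are
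\begin{equation}\label{weights}
\Delta=\prod_{a>0}(\tau_ac_a)^{-1},\qquad \nabla=\Delta\prod_{\al\in R,\ \al>0}(\tau_\al c_{-\al})^{-1},
\end{equation}
the first product being over the positive affine roots. The function $\nabla$ is $W$-invariant, and on the compact torus it is continuous and positive almost everywhere. In the reduced cases, $\nabla=\prod_{\al\in R}(x^\al;q_\al)_\infty/(t_\al x^\al;q_\al)_\infty$, where $q_\al$ is a power of $q$. The symbol $\int$ denotes the normalized integral over the compact torus.

Let $y_0$ be the positive real point of $\mathrm{Hom}(P',\mathbb C^\times)$ at which all the $c'_{\al'_i}$ vanish. For dominant $\la\in P$, the spectral point $y_\la$ is defined by
\[
y_\la^\nu=q^{\langle\la,\nu\rangle}y_0^\nu\qquad(\nu\in P').
\]
The points $x_\mu$, for dominant $\mu\in P'$, are defined dually.

\begin{itemize}
\item[(C1)] \cite[\S\S2.4, 4.2, 4.3]{Mac} The $T_w$ extend to operators on $\Pol$ indexed by $w\in\widetilde W$, with $T_wT_{w'}=T_{ww'}$ when the lengths add. For dominant $\nu$, the lengths add in $w_0t(\nu)=t(w_0\nu)w_0$. There is a representation of $\He'$ on $\Pol$ with $T_i'\mapsto T_i$ and $y^\nu\mapsto Y^\nu$, where $Y^\nu=T_{t(\nu)}$ for dominant $\nu$.
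\item[(C2)] \cite[\S\S4.6, 5.3]{Mac} The operator $Y^\nu$ preserves $\Pol_{\le\la}$, and on this space it multiplies the coefficient of $x^\la$ by $y_\la^\nu$. The Macdonald polynomial $P_\la\in\Pol^W\cap\Pol_{\le\la}$ is monic, and $f(Y)P_\la=f(y_\la)P_\la$ for every $W$-invariant $f\in\Pol'$.
\item[(C3)] \cite[\S5.1]{Mac} For $f,h\in\Pol$ and $w\in\widetilde W$, we have $\int(T_wf)\,h\,\Delta=\int f\,(T_{w^{-1}}h)\,\Delta$. This is the unitarity of $T_w$, written bilinearly.
\item[(C4)] \cite[\S5.2]{Mac} For $f\in\Pol'$ and $h\in\Pol$, we have $(f(Y)h)(x_0)=(h(Y')f)(y_0)$.
\end{itemize}

The operators $f(Y)$ with $f$ invariant are the \emph{Macdonald operators}. They commute with the $T_i$, so they act on $\R$.

The point $y_\la$ is $J$-admissible for $R'$, where $J$ is the complement of $I(\la)$. Indeed, $0<y_\la^{\al'_i}\le y_0^{\al'_i}<1$, with equality in the middle exactly for $i\in J$. The support of a positive root $\be$ contains a simple root $\al'_i$ conjugate to $\be$, and at a positive point $y$ the function $c'_{\pm\be}$ vanishes only if $y^{\pm\be}=y_0^{\al'_i}$. At $y_\la$ this forces the upper sign and $\be=\al'_i$ with $i\in J$.

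We write $g_\la$ for the form $g_{y_\la}$ of Lemma \ref{values}, and extend it to $\G_{I(\la)}$ by Gram determinants.

\section{Macdonald superpolynomials}\label{sec4}

\subsection{Two families of supercharges}
Let $\R'$ be the algebra of Hecke-symmetric superpolynomials for $R'$. For $v\in\R'^{\,1}$, define operators on $\G\otimes\Pol$ by
\[
Q_v=v(Y),\qquad Q_v^\dagger=\iota_{v^\dagger(Y)} .
\]
Thus, if $v=\sum\ta_if_i(y)$, then $Q_v=\sum\ta_if_i(Y)$. The operators of Theorem \ref{susy} are $Q_i=Q_{\tilde e'_i}$ and $Q_i^\dagger=Q^\dagger_{\tilde e'_i}$. Their adjointness is proved in the next section.

\begin{proposition}\label{charges}
The operators $Q_v$ and $Q_v^\dagger$ preserve $\R$ and commute with the Macdonald operators. They satisfy
\[
\{Q_u,Q_v\}=\{Q_u^\dagger,Q_v^\dagger\}=0,\qquad\{Q_u,Q_v^\dagger\}=g(u,v)(Y).
\]
\end{proposition}
\begin{proof}
Let $X$ be $v$ or $\iota_{v^\dagger}$, viewed in $\mathrm{End}(\G)\otimes\He'$. Lemmas \ref{Pi} and \ref{dag}, applied to $R'$, give $\hat s_iX\Pi=X\Pi$. By \eqref{shat}, the identity $(T'_i-\sT_i)X\Pi=0$ then holds in $\mathrm{End}(\G)\otimes\He'$. Apply the representation of (C1). Since $\R$ is the image of $\Pi$, we see that $X(Y)$ preserves $\R$. The other statements hold because the $Y^\nu$ commute with one another.
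\end{proof}

By \eqref{top},
\begin{equation}\label{shift}
Q_1\cdots Q_r=\ta_1\cdots\ta_r\,\delta'(Y).
\end{equation}
This maps $\Pol^W$ to $\R^r=\ta_1\cdots\ta_r\,\delta\,\Pol^W$. Once the factor $\ta_1\cdots\ta_r\delta$ is removed, it is the shift operator of \cite{Ch}, up to normalization.

\subsection{The eigenfunctions and their leading terms}
Let $\R_\la$ be the space of $F\in\R$ such that $f(Y)F=f(y_\la)F$ for every Macdonald operator $f(Y)$.

\begin{proposition}\label{eigen}
We have $\R=\bigoplus_\la\R_\la$ and $\R_\la\subseteq\G\otimes\Pol_{\le\la}$. For each $\omega\in\G_{I(\la)}$, there is a unique $P_\la[\omega]\in\R_\la$ in which $x^\la$ has coefficient $\omega$, and every element of $\R_\la$ is of this form. Moreover,
\begin{equation}\label{fock}
Q_vP_\la[\omega]=P_\la[v(y_\la)\,\omega],\qquad Q_v^\dagger P_\la[\omega]=P_\la[\iota_{v^\dagger(y_\la)}\omega].
\end{equation}
\end{proposition}
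\begin{proof}
By Lemma \ref{values}, for $i\in I(\la)$ there is $v_i\in\R'^{\,1}$ with $v_i(y_\la)=\ta_i$. For $S=\{i_1<\dots<i_m\}\subseteq I(\la)$, the superpolynomial $Q_{v_{i_1}}\cdots Q_{v_{i_m}}P_\la$ lies in $\R_\la$. By (C2), it lies in $\G\otimes\Pol_{\le\la}$ and its coefficient of $x^\la$ is $\ta_S$. These superpolynomials are thus unitriangularly related to the $e_\La$, so they form a basis of $\R$.

The points $\log y_\la$ are distinct and lie in one open Weyl chamber, so invariant polynomials separate the $y_\la$. Hence $\R_\la$ is spanned by the basis elements of weight $\la$. Formula \eqref{fock} follows from (C2) by comparing coefficients of $x^\la$.
\end{proof}

\begin{remark}
In type $A_{N-1}$, adjoin one more anticommuting variable, fixed by all the $\sigma_i$. Then $V$ becomes the deformed permutation module, whose $m$th exterior power is induced from the sign and trivial characters of the Hecke algebra of $S_m\times S_{N-m}$. Hecke-symmetric superpolynomials of degree $m$ then correspond to polynomials that are $t$-antisymmetric in $m$ variables and symmetric in the others. These are the polynomials $f^\bullet$ of \cite[\S6]{BDLM2}, and the eigenspace of weight $\la$ is spanned by the superpolynomials of that paper with $\La^*=\la$. The basis chosen there is adapted to $N$ anticommuting variables and is not the basis of Theorem \ref{main}.
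\end{remark}

\section{Orthogonality and existence}\label{sec5}

\subsection{Adjointness of the supercharges}
The scalar product \eqref{sp} is symmetric and positive definite. We compare it with a form on $\Pol$ for which the $Y^\nu$ are self-adjoint. Let $\vartheta x^\mu=x^{-w_0\mu}$, and set
\[
B(f,h)=\int f\cdot\vartheta(T_{w_0}h)\,\Delta .
\]
The map $\vartheta$ is a diagram automorphism, so $\vartheta T_w\vartheta=T_{\vartheta w\vartheta}$. For dominant $\nu$, (C3) and (C1) give
\[
B(Y^\nu f,h)=\int f\cdot\vartheta(T_{t(w_0\nu)}T_{w_0}h)\,\Delta=B(f,Y^\nu h).
\]
The same identity follows for all $\nu$. We extend $B$ to $\G\otimes\Pol$ by means of $(\,,)$.

\begin{lemma}\label{compare}
For $E\in\G\otimes\Pol$ and $F\in\R$, we have $\langle\Pi E,F\rangle=\tau_{w_0}^{-1}B(E,F)$.
\end{lemma}
\begin{proof}
Write $\bar F=F(x^{-1})$. Inverting $x$ in $F=\hat s_iF$ gives $A_i(\al_i)\bar F=s_i\bar F$. Since $A_i(\al_i)$ is symmetric, we have $(\hat s_iE',\bar F)=s_i(E',\bar F)$ for every $\G$-valued function $E'$. By \eqref{Mw}, the integrals $\int(M_wwE,\bar F)\nabla$ are therefore all equal to the one for $w=w_0$, whose integrand is continuous. Hence
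\[
\langle\Pi E,F\rangle=\int(\sT_{w_0}w_0E,\bar F)\,\nabla\prod_{\be>0}c_\be
=\int(E,\vartheta\sT_{w_0}F)\,\nabla\prod_{\be>0}c_{-\be},
\]
where the last step applies $w_0$ to the integrand. Now use $\sT_{w_0}F=T_{w_0}F$ and \eqref{weights}.
\end{proof}

\begin{proposition}\label{adj}
With respect to \eqref{sp}, the Macdonald operators are self-adjoint, and $Q_v^\dagger$ is the adjoint of $Q_v$.
\end{proposition}
\begin{proof}
By Lemma \ref{dag}(3) for $R'$, and by (C1), we have $\Pi\,\iota_{v(Y)}=Q_v^\dagger\Pi$. Therefore
\[
\tau_{w_0}\langle\Pi E,Q_vF\rangle=B(E,v(Y)F)=B(\iota_{v(Y)}E,F)=\tau_{w_0}\langle Q_v^\dagger\Pi E,F\rangle .
\]
Every element of $\R$ has the form $\Pi E$, so the second claim follows. The same argument applies to a Macdonald operator, which commutes with $\Pi$.
\end{proof}

\subsection{Proof of the existence theorem}
\begin{proposition}\label{wick}
The spaces $\R_\la$ are mutually orthogonal, and
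\[
\langle P_\la[\omega],P_\la[\omega']\rangle=g_\la(\omega,\omega')\,\langle P_\la,P_\la\rangle .
\]
In particular, $g_\la$ is positive definite.
\end{proposition}
\begin{proof}
The first claim follows from Proposition \ref{adj}. For the second, we may take $\omega=(v_1\cdots v_m)(y_\la)$ and $\omega'=(u_1\cdots u_m)(y_\la)$ with $u_a,v_a\in\R'^{\,1}$. By \eqref{fock} and Proposition \ref{adj}, the scalar product is
\[
\langle P_\la,Q^\dagger_{v_m}\cdots Q^\dagger_{v_1}P_\la[\omega']\rangle
=\det\bigl[(u_a,v_b^\dagger)(y_\la)\bigr]\,\langle P_\la,P_\la\rangle .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply the Gram--Schmidt process for $g_\la$ to the $\ta_i$, $i\in I(\la)$, in increasing order. This gives orthogonal vectors $\Theta_i=\ta_i+\sum_{j<i}b_{ij}\ta_j$ in $V_{I(\la)}$. Their ordered products $\Theta_S$ are orthogonal, and $\Theta_S$ equals $\ta_S$ plus a combination of the $\ta_{S'}$ with $S'<S$. Define
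\[
P_{(\la;S)}=P_\la[\Theta_S].
\]
Condition 1) follows from Lemma \ref{lead} and Propositions \ref{solomon} and \ref{eigen}. Condition 2) follows from Proposition \ref{wick}. If a second solution agrees with this one below $\La$, then the difference at $\La$ is a combination of the $P_\Omega$, $\Omega<\La$, and is orthogonal to each of them. So it vanishes, and uniqueness follows by induction.

By Lemma \ref{values} and Jacobi's formula for the minors of an inverse matrix, the Gram determinant of $\{\ta_j:j\in I(\la),\,j\le i\}$ is $D_{i+1}(\la)/D_1(\la)$, an empty minor being $1$. Hence $g_\la(\Theta_i,\Theta_i)=D_{i+1}(\la)/D_i(\la)$, which gives \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{susy}]
In view of Propositions \ref{charges}, \ref{eigen} and \ref{adj} and of \eqref{shift}, only irreducibility remains. By Proposition \ref{solomon} and Lemma \ref{values}, the vectors $\tilde e'_i(y_\la)$ span $V_{I(\la)}$. By \eqref{fock}, the $Q_i$ and $Q_i^\dagger$ thus span all creation and annihilation operators on $\G_{I(\la)}$ for the definite form $g_\la$. These act irreducibly.
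\end{proof}

As an example, take type $A_2$ with $t=\tau^2$. Then
\[
P_{(\varpi_2;\{2\})}=\ta_2x^{\varpi_2}+(\ta_2-\tau\eta_2)x^{s_2\varpi_2}+(\ta_2-\tau\eta_2-\tau^2\eta_1)x^{s_1s_2\varpi_2}.
\]
For regular $\la$, with $a=q^{\la_1}t$ and $b=q^{\la_2}t$, the minors are
\begin{align*}
D_1&=(t+1+t^{-1})\,\frac{(1-a/t)(1-b/t)(1-ab/t)}{(1-ta)(1-tb)(1-tab)},\\
D_2&=\frac{(1-b/t)\bigl[(1+t)(1+ta^2b)-(1+t^2)a(1+b)\bigr]}{\tau(1-ta)(1-tb)(1-tab)} .
\end{align*}
The bracket shows that the norms in intermediate degree are not products of binomials in general.

\subsection{Duality}
In this subsection we assume, in case (iii), that the dual parameters also satisfy the inequalities of Section \ref{sec2}. By \eqref{sym}, the value of any $F\in\R$ at $x_\mu$ lies in $\G_{I(\mu)}$.

\begin{theorem}
Let $\la\in P$ and $\mu\in P'$ be dominant, and let $\omega\in\G_{I(\la)}$ and $\omega'\in\G_{I(\mu)}$. Then
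\[
g'_\mu\bigl(P_\la[\omega](x_\mu),\omega'\bigr)\,P'_\mu(y_0)=g_\la\bigl(P'_\mu[\omega'](y_\la),\omega\bigr)\,P_\la(x_0).
\]
\end{theorem}
\begin{proof}
Let $[f,h]$ be the common value in (C4), extended to superpolynomials by $(\,,)$. We may assume that $\omega$ and $\omega'$ have the same degree $m$, and that $\omega=(v_1\cdots v_m)(y_\la)$. Put $F=P_\la[\omega]$ and $F'=P'_\mu[\omega']$.

We have $T_iP_\la=\tau_iP_\la$, and $(T_ih)(x_0)=\tau_ih(x_0)$ for all $h$. The first equation gives $(T'_if)(Y)P_\la=T_if(Y)P_\la$, and the second then gives $[T'_if,P_\la]=\tau_i[f,P_\la]$. Thus $[\Pi f,P_\la]=\kappa[f,P_\la]$ for $f\in\Pol'$, with $\kappa=\sum_w\tau_w^2$.

Take $E\in\G\otimes\Pol'$ of degree $m$, and apply this to $f=\iota_{v_m}\cdots\iota_{v_1}E$. Then $[f,P_\la]=[E,F]$. By Lemma \ref{dag}(3), $\Pi f$ is the invariant polynomial $\iota_{v_m^\dagger}\cdots\iota_{v_1^\dagger}\Pi E$. Hence
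\[
\kappa\,[E,F]=g_\la\bigl((\Pi E)(y_\la),\omega\bigr)\,P_\la(x_0).
\]
With $E=\sz^{-1}F'$, this shows that the right side of the theorem is $\kappa[\sz^{-1}F',F]$. Exchanging $R$ and $R'$ shows that the left side is $\kappa[F',\sz^{-1}F]$. The two agree because $\sz$ is symmetric.
\end{proof}

\section{A product formula for the norm}\label{sec6}

We now restrict to the reduced cases and prove Theorem \ref{prod}. Only the dual root system is involved, so we drop the primes. By \eqref{norm}, the left side of \eqref{cyc} is $1/D(y_\la)$, where
\[
D=\det(\gamma_{jk})_{j,k\in I}.
\]
We find the zeros and poles of $D$ when the parameters are near $1$. Fix positive numbers $k_\al$, constant on $W$-orbits, and put $t_\al=e^{\ep k_\al}$.

\subsection{The points at which the supercharges degenerate}
For a point $s$ of the torus, let $R_s=\{\be\in R:s^\be=1\}$, with the positive system induced from $R$. Its Weyl group $W_s$ is the stabilizer of $s$.

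\begin{lemma}\label{drop}
Let $\nu\in\mathrm{Hom}(P,\mathbb R)$ and $y=se^{\ep\nu}$. For all sufficiently small $\ep\neq0$,
\[
\dim V(y)\ge r-\operatorname{rank}R_s .
\]
Equality holds if and only if $\be(\nu)=k_\be$ for every simple root $\be$ of $R_s$.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the span of the functionals $f\mapsto(T_wf)(y)$ on $\Pol$. Since $\He=\bigoplus\Pol T_w$, it is stable under composition with elements of $\He$. Its annihilator is thus an $\He$-stable ideal. Let $\mathcal M_\ep$ be the quotient algebra.

The image of the projection $\sz^{-1}\Pi$ on $V\otimes\mathcal M_\ep$ is the image of $\R^1$. An element $v\in\R^1$ satisfies $T_wv=\sT_{w^{-1}}v$, so it maps to zero exactly when $v(y)=0$. The rank of this projection is therefore $\dim V(y)$.

Carry out the same construction over the ring of convergent power series in $\ep$. The quotient embeds in a free module of rank $|W|$, so it is free, and its fibre at a small $\ep\ne0$ is $\mathcal M_\ep$. Its fibre $\mathcal M_0$ at $\ep=0$ is a $W$-equivariant quotient of $\mathbb C[P]$, on which each invariant $f$ acts as $f(s)$. So $\mathcal M_0$ is induced from its local algebra $\mathcal O$ at $s$, which is a $W_s$-module. The rank of a projection is constant in a family. Hence
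\[
\dim V(y)=\dim(V\otimes\mathcal M_0)^W=\dim V^{W_s}+\dim(V\otimes\mathfrak m)^{W_s},
\]
where $V$ is now the reflection representation and $\mathfrak m$ is the maximal ideal of $\mathcal O$. The first summand is $r-\operatorname{rank}R_s$. The module $\mathfrak m/\mathfrak m^2$ is a quotient of the self-dual module $V$, so the second summand vanishes if and only if $\dim\mathcal O=1$. By continuity, $\dim\mathcal O$ is the total length of $\mathcal M_\ep$ near any given point of $Ws$.

It remains to decide when this length is $1$. Write $\mathrm{ev}_z$ for evaluation at $z$. If $z^{\al_i}\ne1$, then
\begin{equation}\label{ev}
\mathrm{ev}_z\circ T_i=(\tau_i-c_{\al_i}(z))\,\mathrm{ev}_z+c_{\al_i}(z)\,\mathrm{ev}_{s_iz}.
\end{equation}
If $z^{\al_i}=1$, then $\mathrm{ev}_z\circ(T_i-\tau_i)$ is a nonzero derivation at $z$. Let $W^s$ be the set of $w$ that keep all positive roots of $R_s$ positive. For $\be\notin R_s$, the number $c_\be(y)$ is close to $1$. Following a reduced word in \eqref{ev}, we see that $\mathrm{ev}_{wy}\in\mathcal N$ for all $w\in W^s$.

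Suppose that $c_\be(y)=0$ for every simple root $\be$ of $R_s$. Then no root equals $1$ at $y$. If $w\in W^s$ and $s_iw\notin W^s$, then $w^{-1}\al_i$ is a simple root of $R_s$, so $c_{\al_i}(wy)=0$. By \eqref{ev}, the $\mathrm{ev}_{wy}$ with $w\in W^s$ span $\mathcal N$. Thus $\dim\mathcal M_\ep\le|W/W_s|$ and $\dim\mathcal O=1$.

Suppose instead that $\be(\nu)\ne k_\be$ for some simple root $\be$ of $R_s$. The dominant chamber of $R_s$ is a union of chambers of $R$, and one of them has a wall on $\be^\perp$. So $w\be=\al_i$ is simple for some $w\in W^s$. Composing $\mathrm{ev}_{wy}$ with $T_i$ shows that $\mathcal N$ contains either a derivation at $wy$, or evaluation at a second point $s_iwy$ near $ws$. Thus $\dim\mathcal O\ge2$.
\end{proof}

Let $Z$ be the identity component of the group $\{s:s^{\al_j}=1\text{ for }j\in J\}$. For $\be=\sum b_i\al_i\in B_J$, define a character of $Z$ by $\chi_\be(s)=\prod_{i\in I}(s^{\al_i})^{b_i/n_\be}$.

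\begin{lemma}\label{layers}
The set of $s\in Z$ with $R_s\ne R_J$ is the union of the hypersurfaces $\Phi_{n_\be}(\chi_\be)=0$, $\be\in B_J$. At a general point of any component of the hypersurface attached to $\be$, the simple roots of $R_s$ are $\be$ and the $\al_j$, $j\in J$.
\end{lemma}
\begin{proof}
Take a root outside $R_J$. The roots in the real span of this root and $R_J$ form a parabolic subsystem. Its simple roots are the $\al_j$ and one further root $\be_1$. They belong to a base of $R$, so the class of $\be_1$ in $\mathbb ZR/\mathbb ZR_J$ is primitive. Since positive roots are built by adding simple roots one at a time, the positive coefficients of $\be_1$ in this subsystem form an interval $1,\dots,p$.

Let $s\in Z$ be general subject to $s^{\be_1}$ having order $n$. Then $R_s$ consists of the roots of the subsystem whose coefficient of $\be_1$ is divisible by $n$. It differs from $R_J$ exactly when $n\le p$. In that case its last simple root $\be$ has coefficient $n$, and every other root with that coefficient is obtained from $\be$ by adding roots $\al_j$. So $\be$ is the element of $B_J$ in its class, $n_\be=n$, and $\chi_\be(s)=s^{\be_1}$.
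\end{proof}

\subsection{Proof of Theorem \ref{prod}}
Let $\ep$ be real and nonzero, and let $\mathcal C$ be the coset of $Z$ that contains the positive points $y$ with $y^{\al_j}=t_{\al_j}$ for $j\in J$. On positive points of $\mathcal C$, put
\[
\xi_\be=(t_\be^{-1}y^\be)^{1/n_\be},\qquad \xi_\be^+=(t_\be\,y^{w_J\be})^{1/n_\be}.
\]
If $\mathcal C$ is identified with $Z$ through a positive point, both are positive multiples of $\chi_\be$, so they extend to regular functions on $\mathcal C$. We show that, on $\mathcal C$,
\begin{equation}\label{goal}
D=\frac1{(\ta_I,\ta_I)}\prod_{\be\in B_J}\frac{\Phi_{n_\be}(\xi_\be)}{\Phi_{n_\be}(\xi^+_\be)} .
\end{equation}
Both sides are meromorphic in $\ep$ and $\log y$, so we may assume that $\ep$ is small.

\smallskip
\noindent\emph{Step 1: the divisor of $D$.} Put $w=w_Jw_0=w_0w_{J^*}$. The positive roots that $w^{-1}$ makes negative are those outside $R_J$, and $y\mapsto w^{-1}y$ maps $\mathcal C$ onto the corresponding coset for $J^*$. A general $y\in\mathcal C$ is $J$-admissible, and $w^{-1}y$ is then $J^*$-admissible. By \eqref{exch} and Lemma \ref{values}, $A_w(y)$ maps $V_{I^*}$ onto $V_I$. Define the rational function $a$ on $\mathcal C$ by
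\[
A_w(y)\,\ta_{I^*}=a(y)\,\ta_I .
\]
The factorization $w_0=w\,w_{J^*}$ gives $\Gamma=A_wK$, where $K$ involves only roots of $R_J$ and is therefore constant on $\mathcal C$. It maps $V$ into $V_{I^*}$. Since $\Gamma\bigl(\prod_{i\in I}\eta_i/d_i\bigr)=D\,\ta_I$, we see that $D$ is a constant multiple of $a$.

Let $m=|I|$. For $U\in\R^m$ and $y\in\mathcal C$, write $U(y)=u(y)\ta_I$ and $U(w^{-1}y)=u^*(y)\ta_{I^*}$. Then $u=a\,u^*$ by \eqref{exch}. Let $\mathcal E$ be the greatest common divisor of the zero divisors of all the $u$, and define $\mathcal E^*$ likewise from the $u^*$. Then
\[
\operatorname{div}D=\operatorname{div}a=\mathcal E-\mathcal E^* .
\]

\smallskip
\noindent\emph{Step 2: the supports.} By Proposition \ref{solomon}, the components of $\mathcal E$ are the hypersurfaces of $\mathcal C$ on which $\dim V(y)<m$. By Lemma \ref{values}, each satisfies $y^\be\in\{1,t_\be^{\pm1}\}$ for some $\be\notin R_J$. This leaves finitely many candidates. Each has the form $Le^{\ep\nu}$, where $L$ is a component of a hypersurface of Lemma \ref{layers}, $\nu$ is real and independent of $\ep$, and $\al_j(\nu)=k_{\al_j}$ for $j\in J$.

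Suppose that $L$ is attached to $\be\in B_J$. For general $s\in L$, we have $r-\operatorname{rank}R_s=m-1$. By Lemma \ref{drop}, the candidate lies in $\mathcal E$ if and only if $\be(\nu)=k_\be$. So the support of $\mathcal E$ is the zero set of $\prod_\be\Phi_{n_\be}(\xi_\be)$.

The same argument applies to $J^*$. Transported by $w$, it involves the positive system of $R_s$ formed by the positive roots of $R_J$ and the negative roots outside $R_J$. The simple roots of that system are the $\al_j$ and $-w_J\be$. So the support of $\mathcal E^*$ is the zero set of $\prod_\be\Phi_{n_\be}(\xi^+_\be)$. Both products have only simple zeros. They share no component, because $(w_J\be)(\nu)$ is positive on a component of $\mathcal E$ attached to $\be$, and negative on a component of $\mathcal E^*$ attached to $\be$.

\smallskip
\noindent\emph{Step 3: the multiplicities.} Let $y=se^{\ep\nu}$ be a general point of a component of $\mathcal E$ attached to $\be$, and let $\al\notin R_J$ be a positive root. If $\al\notin R_s$, then $c_{\pm\al}(y)$ is close to $1$. If $\al\in R_s$, then $\al(\nu)\ge k_\al$, with equality only for $\al=\be$. So $A_w$ is regular at $y$, and its determinant on $V$, which is $\prod_\al(-c_\al/c_{-\al})$, has a simple zero along this component. That determinant is $\pm a$ times the determinant of the induced map $V/V_{I^*}\to V/V_I$, which is also regular at $y$. Hence $a$ vanishes to order at most one. Thus $\mathcal E$ is reduced, and by symmetry so is $\mathcal E^*$.

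\smallskip
\noindent\emph{Step 4: the constant.} The two sides of \eqref{goal} now have the same divisor, so their ratio is a constant times a character of $Z$. Let $y^{\al_i}\to0$ for all $i\in I$, along positive points of $\mathcal C$. The product in \eqref{goal} tends to $1$, and $A_i(\al)\to\sigma_i^{-1}$ for positive $\al\notin R_J$. Using $w_0=w_Jw=w^{-1}w_J$, we obtain
\[
\Gamma\longrightarrow A_{w_J}\,\sigma_{w^{-1}}^{-1}\,\sigma_{w_0}=A_{w_J}\sigma_{w_J}.
\]
This limit is the identity on $V_I$. It is also symmetric and maps $V$ into $V_I$, so it is the orthogonal projection onto $V_I$. Hence $(\gamma_{jk})_{j,k\in I}$ tends to the inverse of the Gram matrix $((\ta_j,\ta_k))_{j,k\in I}$, and $D\to1/(\ta_I,\ta_I)$. The ratio therefore tends to $1$ along an open cone of directions, so it is identically $1$. This proves \eqref{goal}, and evaluating at $y_\la$ gives \eqref{cyc}.\qed

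\subsection{Two examples}
We restore the primes. Let $\la$ be regular. Since $\R^r=\ta_1\cdots\ta_r\,\delta\,\Pol^W$, and since $\nabla\,\delta(x)\delta(x^{-1})$ is the weight $\nabla$ with $t_\al$ replaced by $q_\al t_\al$, we have
\[
P_{(\la;I)}=\ta_1\cdots\ta_r\,\delta\,P^+_{\la-\rho},
\]
where $+$ refers to the shifted parameters. Theorem \ref{prod} becomes the known recursion
\[
\langle P^+_{\la-\rho},P^+_{\la-\rho}\rangle^+=\langle P_\la,P_\la\rangle\prod_{\be\in R',\ \be>0}\frac{1-t_\be\,y_\la^\be}{1-t_\be^{-1}y_\la^\be}.
\]

For a singular example, let $R'$ be of type $G_2$, with $\al'_1$ short and $\al'_2$ long, and let $I(\la)=\{1\}$. Then $B_J=\{\al'_1,\,2\al'_1+\al'_2,\,3\al'_1+\al'_2\}$. With $t_i=\tau_i^2$ and $z=y_\la^{\al'_1}$, the right side of \eqref{cyc} is
\[
(\ta_1,\ta_1)\cdot\frac{1-t_1t_2z}{1-z/t_1}\cdot\frac{1+\tau_1\tau_2z}{1+\tau_2z/\tau_1}\cdot\frac{1+t_2z+t_2^2z^2}{1+z+z^2}.
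\]
The second and third fractions come from the subsystems $A_1\times A_1$ and $A_2$ of $G_2$.

\end{document}
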